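# A determinant proof of Serre's bound for the finite subgroups of G(k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serre bounded the orders of the finite subgroups of a semisimple group over an arbitrary field. His proof uses spreading out, Chebotarev's theorem for arithmetic schemes, and the orders of the finite groups of Lie type. We give a short proof that needs none of these. It exhibits one virtual character, a determinant, that vanishes on every nontrivial element of the subgroup. The argument also answers two questions in Serre's paper, on $E_8$ and on $E_6$. Finally, we prove the sharpness of the bound without the classification of root systems.

## 1. Introduction

### The theorem

Let $k$ be a field, $\Gamma=\operatorname{Aut}(\bar k/k)$ its absolute Galois group, and $\ell\ne\operatorname{char}k$ a prime. Let $\chi:\Gamma\to\mathbf Z_\ell^*$ be the cyclotomic character. Write $v$ for the $\ell$-adic valuation, with $v(0)=\infty$, and put $v(A)=v(|A|)$ for a finite group $A$.

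Let $G$ be a connected reductive $k$-group and $T$ a maximal $k$-torus, of dimension $r$. Let $X$ be the character group of $T_{\bar k}$ and $W$ the Weyl group. The group $\Gamma$ acts on $X$ by
$$(\sigma\lambda)(\sigma s)=\sigma(\lambda(s))\qquad(s\in T(\bar k)),$$
and this action normalizes $W$. The group $G$ is of *inner type* if $\Gamma$ acts on $X$ through $W$.

Put $S=\operatorname{Sym}(X\otimes\mathbf Q)$. Then $S^W$ is a polynomial ring on homogeneous generators of degrees $d_1,\dots,d_r$, and $\prod d_i=|W|$. Let $J\subset S^W$ be the ideal they generate, and put
$$V=J/J^2=\bigoplus_d V_d .$$
Thus $\dim V_d=\#\{i:d_i=d\}$. Let $\varepsilon_d$ be the representation of $\Gamma$ on $V_d$. It is trivial if $G$ is of inner type.

**Theorem 1** (Serre [S1, Theorems 6 and 6′]). *For every finite subgroup $A\subset G(k)$ and every $\sigma\in\Gamma$,*
$$v(A)\le\sum_d v\Big(\det\big(\chi(\sigma)^d-\varepsilon_d(\sigma)\big)\Big).\tag{1}$$
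*In particular, if $G$ is of inner type, then*
$$v(A)\le M:=\inf_{u\in\operatorname{Im}\chi}\ \sum_{i=1}^r v(u^{d_i}-1).$$

This is the "M-bound", the main theorem of [S1]. Serre states it for semisimple groups and, in a footnote, for reductive groups of inner type. We prove it as stated above, for all fields, all isogeny types and all $\ell\neq\operatorname{char}k$.

### Previous proofs

Minkowski [Mi] treated $\mathrm{GL}_n(\mathbf Q)$ by reduction modulo primes. Schur [Sch] reproved that result with characters and extended it to number fields by a different method; see also [GL].

For general $G$, the simplest proof I know is Serre's [S1, §§6.4–6.7], surveyed in [S2, §6]. It descends to a finitely generated field and spreads $G$ out to a semisimple group scheme. It then selects closed points by Chebotarev's theorem for schemes of arbitrary dimension, and applies the formula for $|G(\mathbf F_q)|$. One variant uses Hilbert irreducibility and the classical Chebotarev theorem. Another uses Chebotarev, the Grothendieck trace formula and the étale cohomology of $G$ ([S1, §6.8], [Il]).

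### What is new

Section 2 proves Theorem 1 with no number theory, no reduction to finite fields and no cohomology. It needs only basic structure theory, highest weights and the orthogonality of characters. It does not use the theorem that a finite $\ell$-subgroup normalizes a maximal torus, on which Serre's coarser "S-bound" rests.

The other sections are complements. Section 3 uses the same determinant to answer two questions of [S1]:

* A finite subgroup of $E_8(\mathbf C)$ whose elements have $\mathbf Q$-rational conjugacy classes obeys the bound for $E_8$ over $\mathbf Q$. This is asked in [S1, §2.2].
* Serre's 2-subgroups of inner forms of $E_6$ have the largest possible order, even when they do not attain the M-bound. This is left open in [S1, §13.4].

I know of no earlier answer to either question.

Section 4 reproves Serre's sharpness results [S1, Theorems 9–11]. For odd $\ell$, his proof goes through the classical and exceptional types separately. Ours treats all root systems at once.

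### Sources of the ideas

Bounding $|A|$ by a virtual character supported at $1$ is the method of Blichfeldt and Schur [S1, §2.1], who use a polynomial in one trace. We replace that polynomial by the determinant familiar from Fitting ideals. Lemma 1 is an algebraic form of the known computation of the eigenvalues of Adams operations by the Chern character; compare [F, Proposition 2.9]. Section 4 gives its own credits. No result of [S1] is used as an input.

## 2. Proof of Theorem 1

We use four standard facts.

* **(F1)** There is a central $k$-isogeny $\tilde G\to G$, where $\tilde G$ is the product of a simply connected semisimple group and a torus [BT, §2].
* **(F2)** If $G$ is simply connected and semisimple, the ring $\mathbf Z[X]^W$ is generated by the $W$-orbit sums of the fundamental weights [B, VI.3.4].
* **(F3)** The formal characters of the finite-dimensional representations of $G_{\bar k}$ span $\mathbf Z[X]^W$ over $\mathbf Z$ [J, II.5.8].
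* **(F4)** If $A$ is a finite $\ell$-group and $\varphi$ is the Brauer character of a finite-dimensional $\bar k[A]$-module $U$, then $\sum_{a\in A}\varphi(a)=|A|\dim U^A$ [S3, §§15.5, 18.1].

Here we fix an embedding $\iota:\mu_{\ell^\infty}(\bar k)\to\mathbf C^*$, and $\varphi(a)$ is the sum of the images under $\iota$ of the eigenvalues of $a$. In characteristic $0$, (F4) is ordinary character theory.

**Until §2.4, assume that $G$ is the product of a simply connected semisimple group and a torus.**

### 2.1. The character ring

Put $\Lambda=\mathbf Z[X]^W$. An element $a\in G(\bar k)$ of $\ell$-power order is semisimple, hence conjugate to some $s\in T(\bar k)$. For $f=\sum m_\lambda e^\lambda\in\Lambda$, set
$$f(a)=\sum m_\lambda\,\iota(\lambda(s))\in\mathbf C .$$
The map $f\mapsto f(a)$ is a ring homomorphism. If $f$ is the formal character of a representation, then $f(a)$ is the value of its Brauer character. So, by (F3), $f(a)$ never depends on the choice of $s$. By (F3) and (F4), every finite $\ell$-subgroup $A\subset G(\bar k)$ satisfies
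$$\sum_{a\in A}f(a)\in|A|\,\mathbf Z\qquad(f\in\Lambda).\tag{2}$$

Let $\omega_1,\dots,\omega_r$ be a basis of $X$ consisting of the fundamental weights and a basis of the characters of the torus factor. Put
$$x_i=\sum_{\lambda\in W\omega_i}(e^\lambda-1),\qquad I=\{f\in\Lambda:f(1)=0\}.$$
By (F2), the ring $\Lambda$ is generated by the $x_i$ together with, for the torus factor, the elements $e^{-\omega_i}-1=-e^{-\omega_i}x_i$. Hence $x_1,\dots,x_r$ generate the ideal $I$. Moreover,
$$x_1(a)=\dots=x_r(a)=0\ \Longrightarrow\ a=1.\tag{3}$$
Indeed, a sum of $N$ complex roots of unity equals $N$ only if each of them is $1$. So $\omega_i(s)=1$ for all $i$, and $s=1$.

For $n\in\mathbf Z$, let $\psi^n$ be the endomorphism $e^\lambda\mapsto e^{n\lambda}$ of $\Lambda$. Let $[n]$ be the endomorphism of $V$ that multiplies $V_d$ by $n^d$.

**Lemma 1.** *There is an additive $\Gamma$-equivariant map $\delta:I\to V$ such that $\delta x_1,\dots,\delta x_r$ is a basis of $V$ and*
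$$\delta(cf)=c(1)\,\delta f,\qquad \delta(\psi^nf)=[n]\,\delta f\qquad(c\in\Lambda,\ f\in I).$$

*Proof.* Take $D\ge d_1,\dots,d_r$ and consider the ring homomorphism
$$\operatorname{ch}:\mathbf Q[X]\to S/S_{>D},\qquad e^\lambda\mapsto\sum_{j\le D}\lambda^j/j!\,.$$
It is surjective, because $\lambda=\log\operatorname{ch}(e^\lambda)$ is a polynomial in $\operatorname{ch}(e^\lambda)$. It commutes with $W$ and $\Gamma$, and it turns $\psi^n$ into multiplication by $n^d$ in degree $d$. The constant term of $\operatorname{ch}f$ is $f(1)$.

Averaging over $W$ shows that $\operatorname{ch}$ maps $I\otimes\mathbf Q$ onto $J/J_{>D}$. Since $J_{>D}\subset J^2$, we may compose with the projection to $V$. This defines $\delta$, and the two formulas follow. The image of $\delta$ spans $V$ and the $x_i$ generate $I$, so the first formula shows that the $\delta x_i$ span $V$. As $\dim V=r$, they form a basis. ∎

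### 2.2. The determinant

**Lemma 2.** *Let $A\subset G(\bar k)$ be a finite $\ell$-subgroup, and let $f_1,\dots,f_r\in I$ vanish on $A$. Then the determinant of $(\delta f_1,\dots,\delta f_r)$ in the basis $(\delta x_1,\dots,\delta x_r)$ is an integer divisible by $|A|$.*

*Proof.* Write $f_i=\sum_jc_{ij}x_j$ with $c_{ij}\in\Lambda$, and put $\Delta=\det(c_{ij})\in\Lambda$. Since $\delta f_i=\sum_j c_{ij}(1)\,\delta x_j$, the determinant in the statement is $\Delta(1)$.

Let $a\in A$, $a\ne1$. The matrix $(c_{ij}(a))$ kills the vector $(x_j(a))$, which is nonzero by (3). Thus $\Delta(a)=0$. Now (2) gives
$$\Delta(1)=\sum_{a\in A}\Delta(a)\in|A|\,\mathbf Z.\qquad∎$$

### 2.3. Applying a Galois automorphism

We prove (1) for every finite $\ell$-subgroup $A\subset G(\bar k)$ fixed pointwise by $\sigma$. Choose an integer $n\equiv\chi(\sigma)\pmod{|A|}$.

Let $a\in A$ be conjugate to $s\in T(\bar k)$. Then $a=\sigma a$ is also conjugate to $\sigma s$, and
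$$(\sigma\lambda)(\sigma s)=\sigma(\lambda(s))=\lambda(s)^n\qquad(\lambda\in X).$$
Evaluating $\sigma f$ by means of $\sigma s$, and $\psi^nf$ by means of $s$, we find that
$$\psi^nf-\sigma f\ \text{ vanishes on }A\qquad(f\in\Lambda).\tag{4}$$

Apply Lemma 2 to $f_i=\psi^nx_i-\sigma x_i$. By Lemma 1, $|A|$ divides
$$\det\big([n]-\sigma\mid V\big)=\prod_d\det\big(n^d-\varepsilon_d(\sigma)\big).$$
Each $\varepsilon_d(\sigma)$ is a rational matrix of finite order, so the right side is a polynomial in $n$ with integer coefficients. Modulo $|A|$ we may therefore replace $n$ by $\chi(\sigma)$. This gives (1).

### 2.4. Arbitrary reductive groups

Now let $G$ be arbitrary and $A\subset G(k)$ finite. The isogeny (F1) does not change the graded $\Gamma$-module $V$. Let $Z$ be its kernel on $\bar k$-points, and let $B\subset\tilde G(\bar k)$ be the inverse image of $A$. Then $|B|=|A|\,|Z|$.

Since $Z$ is central, $b\mapsto b^{-1}\sigma(b)$ is a homomorphism $B\to Z$. Its kernel is the fixed subgroup $B^\sigma$, so $|A|$ divides $|B^\sigma|$. Apply §2.3 to a Sylow $\ell$-subgroup of $B^\sigma$. This proves Theorem 1. ∎

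**Example.** Take $G=\mathrm{SL}_2$, $\ell=2$ and $n=3$. With $x=\operatorname{tr}-2$, we have $\psi^3x-x=x(x+2)(x+4)$. Hence $\Delta=\operatorname{tr}\cdot(\operatorname{tr}+2)$ and $\Delta(1)=8=3^2-1$. On the quaternion group of order $8$, $\Delta$ is the regular character.

## 3. Two questions of Serre

### 3.1. Rational conjugacy classes

The conjugacy class of an element $a\in G(\mathbf C)$ of finite order is *$\mathbf Q$-rational* if it contains $a^n$ for every $n$ prime to the order of $a$.

**Theorem 2.** *Let $G$ be a simply connected semisimple group over $\mathbf C$, let $A\subset G(\mathbf C)$ be a finite $\ell$-subgroup, and let $n\in\mathbf Z$. If each $a\in A$ is conjugate to $a^n$ in $G(\mathbf C)$, then $|A|$ divides $\prod_i(n^{d_i}-1)$.*

*In particular, if the elements of a finite subgroup of $E_8(\mathbf C)$ have $\mathbf Q$-rational classes, its order divides*
$$2^{30}\cdot3^{13}\cdot5^5\cdot7^4\cdot11^2\cdot13^2\cdot19\cdot31 .$$

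*Proof.* We have $(\psi^nf)(a)=f(a^n)=f(a)$. Apply Lemma 2 to $f_i=\psi^nx_i-x_i$.

For $E_8$ the degrees are $2,8,12,14,18,20,24,30$. Apply the first assertion to a Sylow $\ell$-subgroup, with $n=3$ if $\ell=2$, and with $n$ a primitive root modulo $\ell^2$ otherwise. ∎

### 3.2. Cyclotomic notation

For the rest of the paper, assume that $\operatorname{Im}\chi$ is infinite, as in [S1, Theorems 9–11].

Let $K=k(\mu_\ell)$ if $\ell$ is odd, and $K=k(\mu_4)$ if $\ell=2$. Put $t=[K:k]$ and choose $z\in\mathbf Z_\ell^*$ of order $t$. The structure of $\mathbf Z_\ell^*$ gives an integer $m\ge1$, with $m\ge2$ if $\ell=2$, such that one of the following holds for $q=z(1-\ell^m)$:

* $\operatorname{Im}\chi$ is topologically generated by $q$;
* $\ell=t=2$ and $\operatorname{Im}\chi=\pm(1+2^m\mathbf Z_2)$.

The second alternative is Serre's *type (c)*. In both cases $q\in\operatorname{Im}\chi$ and $\mu_{\ell^m}\subset K$. An element of $\chi^{-1}(q)$ restricts to a generator $\gamma$ of $\operatorname{Gal}(K/k)$, which acts on $\mu_{\ell^m}$ by $z$. Also,
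$$v(q^d-1)=\begin{cases}m+v(d)&\text{if }t\mid d,\\ 0&\text{if }t\nmid d\text{ and }\ell\text{ is odd},\\ 1&\text{if }t\nmid d\text{ and }\ell=2.\end{cases}\tag{5}$$
Let $r_0$ be the number of even $d_i$.

### 3.3. A sharper bound in type (c)

Lemma 2 allows the $f_i$ to come from different Galois automorphisms. This can improve on the M-bound.

**Theorem 3.** *Suppose that $\ell=2$ and $k$ is of type (c). Let $G$ be semisimple of inner type, with fundamental group of odd order. Then every finite subgroup $A\subset G(k)$ satisfies*
$$v(A)\le r_0m+v(W).$$

*Proof.* We may assume that $A$ is a 2-group. Its inverse image in $\tilde G(\bar k)$ is a central extension of $A$ by a group of odd order, so it has a unique Sylow 2-subgroup. That subgroup is $\Gamma$-stable and maps isomorphically onto $A$, so $\Gamma$ fixes it pointwise. We may thus assume that $G$ is simply connected and $A\subset G(\bar k)^\Gamma$.

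Let $w_0$ be the longest element of $W$, and define $i^*$ by $\omega_{i^*}=-w_0\omega_i$. Then $\psi^{-1}x_i=x_{i^*}$. Choose a set $O$ of representatives for the orbits of $i\mapsto i^*$. Here $q=2^m-1$ is an integer. Put
$$f_i=\psi^qx_i-x_i\quad(i\in O),\qquad f_i=x_i-x_{i^*}\quad(i\notin O).$$
The group $\Gamma$ acts trivially on $\Lambda$, and both $q$ and $-1$ lie in $\operatorname{Im}\chi$. So all the $f_i$ vanish on $A$, by (4).

The $\delta f_i$ with $i\notin O$ form a basis of the image of $1-[-1]$, which is $V_{\rm odd}=\bigoplus_{d\text{ odd}}V_d$. Replacing $\delta x_i$ by $\delta f_i$ for these $i$ is a change of basis of determinant $1$. Hence the determinant in Lemma 2 is
$$\det\big([q]-1\mid V/V_{\rm odd}\big)=\prod_{d_i\text{ even}}(q^{d_i}-1).$$
By (5), its valuation is $r_0m+v(W)$. ∎

Theorem 3 applies to both isogeny types of $E_6$, and its bound is attained by Theorem 4 below. For example, the largest order of a finite 2-subgroup of $G(\mathbf Q)$, with $G$ of inner type $E_6$, is $2^{15}$. The M-bound gives $2^{17}$. Serre states the corresponding result for type $A_r$ with $r$ even in [S1, §13.4].

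## 4. Sharpness

We keep the notation of §3.2.

**Theorem 4** (Serre [S1, Theorems 9–11]). *For every reduced root system $R$, there are a simply connected $k$-group $G$ of inner type with root system $R$, split by $K$, and a finite subgroup $A\subset G(k)$ such that*
$$v(A)=\begin{cases}r_0m+v(W)&\text{in type (c)},\\ \sum_i v(q^{d_i}-1)=M&\text{otherwise.}\end{cases}$$

As in Serre's construction, we twist a split group by a lift of a Weyl group element $w$. The group $A$ combines torsion in the torus with a part of the centralizer $C_W(w)$. For $\ell=2$ our construction is his. For odd $\ell$, he seeks the lift in the Tits group, where a suitable one need not exist. Allowing lifts defined over $K$ removes this obstacle, and with it the case analysis.

### 4.1. The Weyl group element

Put $h=\#\{i:t\mid d_i\}$. The next lemma belongs to the eigenspace theory of Springer [Sp, §3] and Lehrer–Springer [LSp]. We include a proof.

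**Lemma 3.** *There is $w\in W$ such that $w^t=1$, each primitive $t$-th root of unity is an eigenvalue of $w$ of multiplicity $h$, and $\prod_{t\mid d_i}d_i$ divides $|C_W(w)|$. If $t=2$, one may take $w=w_0$.*

*Proof.* Work in the complex reflection representation, and let $\zeta$ be a primitive $t$-th root of unity. The basic invariants separate $W$-orbits. So the common zero set of the $r-h$ basic invariants of degree not divisible by $t$ is
$$\{u:\zeta u\in Wu\}=\bigcup_{g\in W}\ker(g-\zeta).$$
Let $E$ be an irreducible component of this set. It is a maximal member of the union, and $\dim E\ge h$.

The other $h$ basic invariants define a map $E\to\mathbf C^h$ whose fibre through $u$ is the finite set $Wu\cap E$. Thus $\dim E=h$, and the fibre over $0$ is $\{0\}$. By Bézout's theorem, a general fibre has $\prod_{t\mid d_i}d_i$ points.

Let $H$ and $C$ be the setwise and pointwise stabilizers of $E$ in $W$. For general $u\in E$, the condition $gu\in E$ forces $g\in H$, and $gu=u$ forces $g\in C$. Hence $|H/C|=\prod_{t\mid d_i}d_i$.

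The group $C$ is the Weyl group of the system of roots vanishing on $E$ [B, V.3.3]. It acts simply transitively on the bases of that system. So $H=C\rtimes H'$, where $H'$ is the stabilizer in $H$ of one base. Let $w\in H'$ be the element acting on $E$ as $\zeta$. Since $H'$ acts faithfully on $E$, we have $w^t=1$ and $H'\subset C_W(w)$.

By maximality, $E=\ker(w-\zeta)$. The characteristic polynomial of $w$ is rational, so all primitive $t$-th roots of unity have the same multiplicity.

For $t=2$, choose $E$ containing the half-sum $\rho^\vee$ of the positive coroots. This is possible because $w_0\rho^\vee=-\rho^\vee$. Then $w\rho^\vee=-\rho^\vee$, which forces $w=w_0$. ∎

### 4.2. Lifting it

Let $G_0$ be the split simply connected $k$-group with root system $R$. From now on $T$ is a split maximal torus of $G_0$, with normalizer $N$ and cocharacter group $Y$.

We use the standard lifts $\dot w\in N(k)$ of the elements $w\in W$ [T]. They are multiplicative on products in which lengths add, and $\dot s_\alpha^2=\alpha^\vee(-1)$ for each simple root $\alpha$. They generate a finite group $W^*$, and the kernel of $W^*\to W$ is an elementary abelian 2-group.

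The next proof is the $a$-data construction of Langlands and Shelstad [LSh, §§2.1–2.3].

**Lemma 4.** *Every $w\in W$ with $w^t=1$ has a lift $y\in N(K)$ such that $y\,\gamma(y)\cdots\gamma^{t-1}(y)=1$.*

*Proof.* For $g\in W$ and a function $\eta:R\to K^*$ with $\eta(-\beta)=-\eta(\beta)$, put
$$c(g,\eta)=\Big(\prod_{\beta>0,\ g^{-1}\beta<0}\beta^\vee(\eta(\beta))\Big)\,\dot g .$$
We claim that
$$c(gg',\eta)=c(g,\eta)\,c(g',\eta\circ g).\tag{6}$$
By induction on the length of $g'$, it suffices to treat a simple reflection $g'=s=s_\alpha$. If $g\alpha>0$, lengths add, and the index set for $gs$ is that for $g$ together with $g\alpha$. This gives (6) in that case. The case $g\alpha<0$ follows by applying the first case to $gs$ and using the identity
$$c(s,\eta)\,c(s,\eta\circ s)=\alpha^\vee(\eta(\alpha))\,\dot s\,\alpha^\vee(-\eta(\alpha))\,\dot s=\alpha^\vee(-1)\,\dot s^2=1,$$
which holds for every $\eta$.

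Let $b$ generate a normal basis of $K/k$, and let $\operatorname{sgn}\beta=\pm1$ be the sign of a root $\beta$. Take
$$\eta(\beta)=\sum_{j\bmod t}\operatorname{sgn}(w^{-j}\beta)\,\gamma^j(b).$$
Then $\eta(\beta)\ne0$, $\eta(-\beta)=-\eta(\beta)$ and $\eta\circ w=\gamma\circ\eta$. So $y=c(w,\eta)$ satisfies $\gamma^j(y)=c(w,\eta\circ w^j)$. By (6), the required product is $c(w^t,\eta)=1$. ∎

### 4.3. Proof of Theorem 4

Take $w$ from Lemma 3. We first find a lift $y\in N(K)$ of $w$ and a finite subgroup $Q\subset N(K)$ such that:

1. $y\,\gamma(y)\cdots\gamma^{t-1}(y)$ is central in $G_0$;
2. $\theta=\operatorname{Int}(y)\circ\gamma$ fixes $Q$ pointwise;
3. the image of $Q$ in $W$ contains a Sylow $\ell$-subgroup of $C_W(w)$.

*Suppose $\ell$ is odd.* Let $P$ be a Sylow $\ell$-subgroup of $C_W(w)$. Restrict the extension
$$1\to T(K)\to N(K)\rtimes\langle\gamma\rangle\to W\times\langle\gamma\rangle\to1$$
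to the subgroup $P\times\langle(w,\gamma)\rangle$. It splits over $\langle(w,\gamma)\rangle$, which has order $t$, by Lemma 4. It splits over $P$, because $|P|$ is odd and the kernel of $W^*\to W$ is an abelian 2-group.

By restriction and corestriction, its class in $H^2$ is killed by both $|P|$ and $t$. These are coprime, since $t\mid\ell-1$. So the restricted extension splits. Let $y\gamma$ and $Q$ be the images of $(w,\gamma)$ and $P$ under a splitting.

*Suppose $\ell=2$ and $t=1$.* Take $y=1$ and $Q=W^*$.

*Suppose $\ell=t=2$.* Take $y=\dot w_0$. Formula (6), with $g=g'=w_0$ and $\eta=\operatorname{sgn}$, shows that $y^2$ is the central element $(2\rho^\vee)(-1)$.

For a simple reflection $s$, write $w_0=us=s'u$, where $s'=w_0sw_0$ is also simple. Lengths add in both products, so $y\dot s=\dot s'\dot u\dot s=\dot s'y$. It follows that $y\dot gy^{-1}$ is the standard lift of $w_0gw_0$ for every $g\in W$. Hence $Q=C_{W^*}(y)$ maps onto $C_W(w_0)$, and conditions 1–3 hold.

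In all cases $\theta^t=1$. Galois descent gives an inner form $G$ of $G_0$, split by $K$, with $G(k)=G_0(K)^\theta$.

Let $F$ be the group of elements of $\ell$-power order in $T(K)^\theta$. It is finite because $\operatorname{Im}\chi$ is infinite, and it is normalized by $Q$. So $A=FQ$ is a finite subgroup of $G(k)$. By Lemma 3,
$$v(A)\ge v(F)+\sum_{t\mid d_i}v(d_i).\tag{7}$$
On $Y\otimes\mu_{\ell^m}\subset T(K)$, the map $\theta$ acts as $zw$. The kernel of $zw-1$ on $Y\otimes\mathbf Z_\ell$ is a direct summand of rank $h$. Therefore $v(F)\ge mh$.

In type (c) we have $h=r_0$, so (7) gives $v(A)\ge r_0m+v(W)$. Equality holds by Theorem 3.

If $\ell$ is odd or $t=1$, then (5) and (7) give $v(A)\ge\sum v(q^{d_i}-1)$.

In the remaining case, $\ell=t=2$ and $q=2^m-1$ topologically generates $\operatorname{Im}\chi$. The kernel of $qw_0-1$ on $Y\otimes\mu_{2^\infty}(\bar k)$ is killed by $q^2-1$. It therefore lies in $T(K)$, and $\gamma$ acts on it by $q$. So it is contained in $F$, and
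$$v(F)\ge v(\det(qw_0-1))=r_0\,v(q+1)+(r-r_0)\,v(q-1)=r_0m+r-r_0 .$$
Again (5) and (7) give $v(A)\ge\sum v(q^{d_i}-1)$.

Thus, outside type (c), Theorem 1 yields
$$M\ge v(A)\ge\sum_i v(q^{d_i}-1)\ge M,$$
and equality holds throughout. ∎

## References

[B] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[BT] A. Borel and J. Tits, *Compléments à l'article « Groupes réductifs »*, Publ. Math. IHÉS 41 (1972), 253–276.

[F] C.-K. Fok, *Adams operations on classical compact Lie groups*, arXiv:1510.01984.

[GL] R. M. Guralnick and M. Lorenz, *Orders of finite groups of matrices*, arXiv:math/0511191.

[Il] L. Illusie, *Miscellany on traces in ℓ-adic cohomology: a survey*, Japanese J. Math. 1 (2006), 107–136.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[LSh] R. P. Langlands and D. Shelstad, *On the definition of transfer factors*, Math. Ann. 278 (1987), 219–271.

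[LSp] G. I. Lehrer and T. A. Springer, *Reflection subquotients of unitary reflection groups*, Canad. J. Math. 51 (1999), 1175–1193.

[Mi] H. Minkowski, *Zur Theorie der positiven quadratischen Formen*, J. reine angew. Math. 101 (1887), 196–202.

[Sch] I. Schur, *Über eine Klasse von endlichen Gruppen linearer Substitutionen*, Sitzungsber. Preuss. Akad. Wiss. (1905), 77–91.

[S1] J.-P. Serre, *Bounds for the orders of the finite subgroups of G(k)*, in *Group Representation Theory*, EPFL Press, 2007, 405–450; arXiv:1011.0346.

[S2] J.-P. Serre, *How to use finite fields for problems concerning infinite fields*, arXiv:0903.0517.

[S3] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.

[Sp] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974), 159–198.

[T] J. Tits, *Normalisateurs de tores I. Groupes de Coxeter étendus*, J. Algebra 4 (1966), 96–116.
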